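\documentclass{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\bH}{\mathbb H^1}
\newcommand{\R}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\mathrm{vol}}

\title{Sharp lower bounds for magnetic sub-Laplacians in the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how much a variable horizontal magnetic field lifts the spectrum of
the sub-Laplacian in the Heisenberg group. Contrary to the Euclidean case, a field
of constant direction and of strength at least one need not open a spectral gap.
If one component of the field is at least $m$ and its strength is at most $M$,
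then the gap is at least $c\,m^{6/7}M^{-4/21}$, and these exponents are optimal.
We prove a pointwise version of this bound and find the optimal exponent under
every local $L^p$ bound on the field. The extremal fields are screened by
quantized flux tubes around horizontal lines. We also obtain the strong-field
ground state asymptotics and Weyl law on closed contact three-manifolds, and the
optimal Aharonov--Bohm improvement of the Garofalo--Lanconelli inequality.
\end{abstract}

\section{Introduction}

The basic lower bound for the magnetic Laplacian in the plane is the commutator
inequality
\begin{equation}\label{eq:euclid}
  -\Delta_A\ge B \qquad\mbox{in}\qquad L^2(\R^2),
\end{equation}
understood in the sense of quadratic forms, where $B=\operatorname{curl}A$; see
\cite{AHS}. It also holds in $\R^n$, with $B$ replaced by any one component of
the field, and it involves neither an upper bound on the field nor its
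derivatives. Thus a component bounded below by a positive constant opens a
spectral gap, a component tending to $+\infty$ makes the spectrum discrete, and a
non-negative component is a Hardy weight.

This paper identifies what replaces \eqref{eq:euclid} in the Heisenberg group
$\bH$, that is, in $\R^3$ equipped with the horizontal vector fields
\[
  X:=\partial_x-\frac y2\partial_z,\qquad Y:=\partial_y+\frac x2\partial_z .
\]
Magnetic fields in this setting were introduced by Cassano, Franceschi,
Krej\v{c}i\v{r}\'{\i}k and Prandi \cite{CFKP} by means of the Rumin complex
\cite{Rumin}. Such a field has two components $b_1,b_2$. When they are constant,
it is proved in \cite[Thm.~2.1]{CFKP} that
\begin{equation}\label{eq:uniform}
  \inf\sigma(-\Delta_A)=\Lambda|B|^{2/3},\qquad
  \Lambda:=\min_{g\in\R}\mu_1(g)>0,
\end{equation}
where $\mu_1(g)<\mu_2(g)<\dots$ are the eigenvalues of Montgomery's operator
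$-\partial_s^2+(s^2/2+g)^2$ in $L^2(\R)$ \cite{Mont}. As pointed out in
\cite[Rem.~5.2]{CFKP}, the proof of \eqref{eq:euclid} does not carry over to
variable fields, because $b_1$ and $b_2$ are \emph{double} commutators of the
magnetic derivatives. Later work has treated the classical dynamics on contact
three-manifolds \cite{BBF}, and upper bounds and a positivity criterion for the
first eigenvalue on closed contact manifolds \cite{BP}. Sub-Riemannian Cheeger
constants have also been used to bound Riemannian magnetic eigenvalues
\cite{KPPS}. We are not aware of an earlier counterpart of \eqref{eq:euclid}
in $\bH$.

Scaling and \eqref{eq:uniform} suggest that $-\Delta_A\ge c\,b_1^{2/3}$ whenever
$b_1\ge0$. We show that this is false, even among fields with $|B|\le1$. Our main
result is that, in this class, the critical power of $b_1$ is $6/7$.

\section{Main results}

\subsection{Horizontal magnetic fields}
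We use the framework of \cite{CFKP}. Let $Z:=[X,Y]=\partial_z$ and
$\omega:=dz-\frac12(x\,dy-y\,dx)$. A \emph{potential} is a real $1$-form modulo
$\omega$, written $A=A_1dx+A_2dy$ and identified with $(A_1,A_2)$. Its
\emph{field} is
\[
  B=DA:=d\big(A+(XA_2-YA_1)\,\omega\big)
   =b_1\,dx\wedge\omega+b_2\,dy\wedge\omega .
\]
We set $|B|:=(b_1^2+b_2^2)^{1/2}$ and record that
\begin{equation}\label{eq:b1}
  b_1=X^2A_2-XYA_1-ZA_1 .
\end{equation}
Conversely, a closed $2$-form $b_1\,dx\wedge\omega+b_2\,dy\wedge\omega$ is the
field of each of its primitives. With $\nabla:=(X,Y)$ and
$\nabla_{\!A}:=\nabla+iA$, the operator $-\Delta_A$ is defined by closing the form
\[
  Q_A(u):=\int_{\bH}|\nabla_{\!A}u|^2\,dq,\qquad u\in C_c^\infty(\bH).
\]
It is determined by $B$ up to a gauge transformation. Except for the
Aharonov--Bohm potentials, all potentials below are smooth.

\subsection{Fields with a non-negative component}
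Rotations about the $z$-axis are isometric automorphisms, so $b_1$ may be replaced
throughout by the component of $B$ in any fixed direction.

\begin{theorem}\label{thm:main}
There is a universal constant $c>0$ such that, for every field with $b_1\ge0$ and
$|B|\le M$, and for every $m>0$,
\begin{equation}\label{eq:main}
  -\Delta_A\ge c\,m^{6/7}M^{-4/21}\,\chi_{\{b_1\ge m\}}
  \qquad\mbox{in}\qquad L^2(\bH).
\end{equation}
For every $\gamma>6/7$ there is $c_\gamma>0$ such that all these fields satisfy
\begin{equation}\label{eq:power}
  -\Delta_A\ge c_\gamma\,M^{2/3-\gamma}\,b_1^{\gamma}
  \qquad\mbox{in}\qquad L^2(\bH).
\end{equation}
No such constant exists if $0<\gamma<6/7$.
\end{theorem}

For instance, $-\Delta_A\ge c\,\|B\|_\infty^{-1/3}b_1$. As in \eqref{eq:euclid},
no modulus of continuity of the field enters.

The next theorem shows that \eqref{eq:main} has the right order. It also gives the
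smallest possible gap when the field is bounded only in mean. Let $U(q,s)$ be the
Carnot--Carath\'eodory ball with center $q$ and radius $s$, and put
\[
  [B]_p:=\sup_{q\in\bH}\|B\|_{L^p(U(q,1))},\qquad
  G_p(K):=\inf\big\{\inf\sigma(-\Delta_A):\ b_1\ge1,\ [B]_p\le K\big\}.
\]

\begin{theorem}\label{thm:gap}
Let $1\le p\le\infty$. There are $c_p,C_p>0$ such that, for all sufficiently
large $K$,
\[
  c_p\,K^{-4/(21-18/p)}\le G_p(K)\le C_p\,K^{-4/(21-18/p)} .
\]
\end{theorem}

By \eqref{eq:euclid}, the Euclidean counterpart of $G_p(K)$ is at least $1$ for
every $K$. Without an upper bound on the field, the gap criterion and the
discreteness criterion recalled in the introduction both fail in $\bH$.

\begin{theorem}\label{thm:nogap}
There exist smooth fields with $0\in\sigma_{\mathrm{ess}}(-\Delta_A)$ of each of
the following types:
\begin{enumerate}
\item[(i)] $b_2\equiv0$ and $b_1\ge1$;
\item[(ii)] $b_1(q)\to+\infty$ as $q\to\infty$.
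\end{enumerate}
\end{theorem}

In $\R^3$ there are also strong fields that do not confine \cite{Duf,Iwa}, but
their direction turns rapidly. The mechanism here is different. Horizontal lines
have Hausdorff codimension three in $\bH$, so it costs only $O(h)$ per unit length
to make a wave function vanish on a tube of radius $h$ around one of them. If each
tube of a dense array carries slightly less than one flux quantum, the array acts
like a \emph{negative} field and cancels a positive background. The lower bounds
say that no field can do better. To prove them, we show that a function of low
energy provides a single-valued gauge outside a set of small one-dimensional
content. We then test $b_1$ against a non-negative function that is affine, in
suitable coordinates, near this set.

\subsection{Strong fields on contact manifolds}
On a Riemannian manifold, the spectrum in a strong field $tB$ is described to
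leading order by freezing $B$ at each point \cite{CdV,Dem,HM}; see \cite{Getzler}
for the Kohn Laplacian on CR manifolds, with the usual curvature as field. For a
fixed smooth horizontal field this principle remains valid, and it restores the
exponent $2/3$ and the constant $\Lambda$.

Let $\mathcal M$ be a closed three-manifold with a contact form $\omega$ and a
metric on $\ker\omega$. Normalize $\omega$ so that $d\omega$ restricts to an area
form of this metric, and let $\vol:=|\omega\wedge d\omega|$. A $1$-form $A$ modulo
$\omega$ has a unique representative whose differential $B$ vanishes on
$\ker\omega$. Write $B=b\wedge\omega$, and let $|B|$ be the norm of $b$ on
$\ker\omega$. We denote by $\lambda_1(t)$ the lowest eigenvalue of $-\Delta_{tA}$
in $L^2(\mathcal M,\vol)$, and by $\mathcal N_t(\lambda)$ the number of its
eigenvalues not exceeding $\lambda$.

\begin{theorem}\label{thm:weyl}
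For every $E>0$, as $t\to+\infty$,
\[
  t^{-2/3}\lambda_1(t)\to\Lambda\min_{\mathcal M}|B|^{2/3},\qquad
  t^{-4/3}\mathcal N_t(Et^{2/3})\to\int_{\mathcal M}\mathfrak n(|B|,E)\,d\vol,
\]
where $\mathfrak n(0,E):=E^2/32$ and, for $b>0$,
\[
  \mathfrak n(b,E):=\frac{b^{4/3}}{4\pi^2}\sum_{n\ge1}
  \big|\{g\in\R: b^{2/3}\mu_n(g)\le E\}\big| .
\]
\end{theorem}

The proof, in Section~\ref{sec:weyl}, follows the classical localization and heat
kernel method.

\subsection{Aharonov--Bohm potentials}
Finally, we consider a flux line along the $z$-axis $\mathcal Z$. In cylindrical
coordinates $(r,\varphi,z)$ let $A_\alpha:=\alpha\,d\varphi$ and
$\rho:=(r^4+16z^2)^{1/4}$. In Euclidean space such potentials improve the Hardy
inequality by explicit terms \cite{LW,FKLV}. In $\bH$, explicit improvements of
the Garofalo--Lanconelli inequality $-\Delta\ge r^2/\rho^4$ \cite{GL} were
obtained in \cite[Prop.~7.1]{CFKP}, for functions subject to symmetry or sign
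conditions. We remove these conditions and find the best constants.

\begin{theorem}\label{thm:AB}
Let $\beta:=\operatorname{dist}(\alpha,\bZ)$ and $0\le a\le\beta$. Then, as forms
on $C_c^\infty(\bH\setminus\mathcal Z)$,
\[
  -\Delta_{A_\alpha}\ge\frac{\beta^2-a^2}{r^2}
  +\big((1+a)^2-\beta^2\big)\frac{r^2}{\rho^4},
\]
and the coefficient of $r^2/\rho^4$ cannot be increased.
\end{theorem}

The case $a=0$ is the inequality of \cite[Prop.~7.1(ii)]{CFKP} for arbitrary
functions. The case $a=\beta$ says that the optimal Garofalo--Lanconelli constant
becomes $1+2\beta$.

\section{The Heisenberg group}

In Sections 3--5 the constants $c,C>0$ depend at most on $p$, unless a subscript
indicates otherwise.

\subsection{Balls and Poincar\'e inequalities}
The group law is $(x,y,z)*(x',y',z')=(x+x',y+y',z+z'+\frac12(xy'-x'y))$, and the
dilations are $\delta_s(x,y,z)=(sx,sy,s^2z)$. We write $d$ for the
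Carnot--Carath\'eodory distance and $U_s:=U(0,s)$, so that $|U(q,s)|=|U_1|s^4$.
\emph{Rescaling at $(q,\ell)$} means pulling back by $q'\mapsto q*\delta_\ell q'$.
This multiplies $\nabla_{\!A}u$ by $\ell$ and the components of the field
by $\ell^3$.

We use the following representation formula \cite{LuW}. If $f$ is Lipschitz on a
ball $U$ and $\langle f\rangle$ is its mean over $U$, then
\begin{equation}\label{eq:rep}
  |f(q)-\langle f\rangle|\le C\int_U\frac{|\nabla f(q')|}{d(q,q')^3}\,dq',
  \qquad q\in U .
\end{equation}
If $U$ has radius $s$, the kernel has integral at most $Cs$ in each variable. This
gives the $L^1$ and $L^2$ Poincar\'e inequalities on $U$, and hence
\begin{equation}\label{eq:half}
  \int_U|f|^2\le C\int_G|f|^2+Cs^2\int_U|\nabla f|^2
  \qquad\text{if } G\subset U,\ |G|\ge\tfrac12|U| .
\end{equation}
The means $f_s(q)$ of $f$ over $U(q,s)$ satisfy
\begin{equation}\label{eq:means}
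  |f_{s/2}(q)-f_s(q)|^2\le \frac{C}{s^2}\int_{U(q,s)}|\nabla f|^2,
  \qquad \|f-f_s\|_{L^2(\bH)}\le s\|\nabla f\|_{L^2(\bH)} .
\end{equation}
The first bound follows from the Poincar\'e inequality. For the second, integrate
$\nabla f$ along the left translates of a geodesic from $0$ to $q'\in U_s$, and
use the right invariance of Lebesgue measure. These inequalities will be combined
with the diamagnetic inequality $|\nabla|u||\le|\nabla_{\!A}u|$.

\subsection{A local gauge}
The dilations are generated by $\mathcal E:=xX+yY+2zZ$. By Cartan's formula,
$\int_0^1\delta_t^*(\iota_{\mathcal E}B)\,dt/t$ is a primitive of $B$. Modulo
$\omega$, it is the potential
\begin{equation}\label{eq:radial}
  a_0(q)=-2z\int_0^1t^2\,(b_1,b_2)(\delta_tq)\,dt,\qquad q=(x,y,z).
\end{equation}
We average over the center of the dilations, as Iwaniec and Lutoborski \cite{IL}
do in $\R^n$. Stronger inequalities for Rumin forms are proved in \cite{BFP}.

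\begin{lem}\label{lem:gauge}
For every ball $U=U(q_0,s)$ and $1\le p\le\infty$ there is a smooth real function
$f$ with $\|A+\nabla f\|_{L^p(U)}\le Cs^2\|B\|_{L^p(U(q_0,3s))}$.
\end{lem}

\begin{proof}
Centering \eqref{eq:radial} at $o\in U$ gives a potential $a_o=A+\nabla f_o$ with
\[
  |a_o(o*q)|\le Cs^2\int_0^1|B|(o*\delta_tq)\,dt,\qquad q\in U_{2s}.
\]
This settles the case $p=\infty$. For $p<\infty$, Jensen's inequality and the right
invariance of the measure give
$\int_U\|a_o\|_{L^p(U)}^p\,do\le Cs^{2p}|U_{2s}|\,\|B\|^p_{L^p(U(q_0,3s))}$.
Hence some $o\in U$ has the required property.
\end{proof}

\section{Magnetic Poincar\'e inequalities}

In this section we prove the lower bounds of Theorems~\ref{thm:main}
and~\ref{thm:gap}. We use the global coordinates
\[
  \xi=(\xi_1,\xi_2,\xi_3):=\big(x,\ y,\ z+\tfrac32xy\big).
\]
They are chosen because $X\xi_3=y$, so that
\begin{equation}\label{eq:kernel}
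  X^2\xi_i=0,\qquad (Z-YX)\xi_i=0,\qquad i=1,2,3 .
\end{equation}
On $U_1$ we have $x^2+y^2\le1$ and $|z|\le\frac14$, hence $|\xi_i|\le1$. Fix $R$
such that $U(q,4)\subset U_R$ whenever $|\xi(q)|\le7$.

A set $\Omega$ is called \emph{admissible} if it is obtained from
$\{|\xi|<r_0\}$, for some $r_0\in(6,7)$, by removing finitely many disjoint closed
balls which are contained in it and whose radii add up to at most $10^{-3}$. These
balls are Euclidean in the coordinates $\xi$. Admissible sets are simply connected.

\subsection{Testing the field away from small balls}
The following lemma is the only step in which the sign of $b_1$ is needed to
estimate the field by the potential.

\begin{lem}\label{lem:test}
Let $b_1\ge0$ on $U_R$. If $\Omega$ is admissible and $\theta:\Omega\to\R$ is
locally Lipschitz, then
\[
  \int_{U_1}b_1\le C\int_\Omega|A+\nabla\theta| ,
\]
with $C$ independent of $\Omega$.
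\end{lem}

\begin{proof}
Put $\xi_{i+3}:=-\xi_i$ for $i=1,2,3$. For $t\in[2,3]^6$ define
\[
  \Psi_t:=\max\Big\{0,\ \min_{1\le i\le6}(t_i-\xi_i)\Big\}.
\]
This function is at least $1$ on $U_1$ and is supported in $\{|\xi|\le3\sqrt3\}$.
As a function of $\xi$ it is $1$-Lipschitz, and it is locally affine outside the
$21$ planes
\[
  \{\xi_i=t_i\},\qquad\{\xi_i-\xi_j=t_i-t_j\}\quad(i<j).
\]
Its Hessian $D_\xi^2\Psi_t$ is therefore bounded by a constant times the surface
measure of these planes. Integration over $t_i$ turns each surface measure into a
measure with bounded density. Thus $\int_{[2,3]^6}|D_\xi^2\Psi_t|\,dt\le C\,d\xi$.

The set of those $t$ for which a given one of the planes meets a given ball of
radius $s$ has measure at most $4s$. Double the radii of the removed balls, and let
$\mathcal G$ be the set of $t$ for which no plane meets a doubled ball. Then
$|\mathcal G|\ge1-21\cdot8\cdot10^{-3}>\frac12$. The function
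$\int_{\mathcal G}\Psi_t\,dt$ has a bounded Hessian, which vanishes inside the
doubled balls. After a slight mollification in $\xi$ we obtain
$\Psi\in C_c^\infty(\{|\xi|<6\})$ with
\[
  \Psi\ge\tfrac14\chi_{U_1},\qquad |D^2_\xi\Psi|\le C,\qquad
  \operatorname{supp}D_\xi^2\Psi\subset\Omega .
\]

Let $F:=(Z\Psi-YX\Psi,\ X^2\Psi)$. By \eqref{eq:kernel} and the chain rule, no
first $\xi$-derivative of $\Psi$ appears in $F$. Hence $|F|\le C$, and $F$ has
compact support in $\Omega$. Moreover,
$XF_1+YF_2=(XZ-[X,Y]X)\Psi=0$. Using \eqref{eq:b1} and integrating by parts, we get
\[
  \frac14\int_{U_1}b_1\le\int b_1\Psi=\int A\cdot F
  =\int_\Omega(A+\nabla\theta)\cdot F\le C\int_\Omega|A+\nabla\theta| .\qedhere
\]
\end{proof}

\subsection{A gauge from a function of low energy}
Gauges defined outside a set of small capacity appear in \cite{KMS}, and enclosing
vortices in merged balls is familiar from Ginzburg--Landau theory \cite{Jer,San}.
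Small capacity would not suffice here, because a vortex line can cross the whole
domain. The upper bound on the field rules this out at low energy.

\begin{lem}\label{lem:phase}
Let $1\le p\le\infty$. There are $\kappa_0\in(0,1)$ and $C>0$ with the following
property. Let $0<\kappa\le\kappa_0$ and $0<h\le1$. Let $u$ be Lipschitz on $U_R$,
with $|u|\le1$ everywhere and $|u|=1$ on at least half of $U_R$. If
\[
  \int_{U_R}|\nabla_{\!A}u|^2\le\kappa h,\qquad
  h^{3-3/p}\|B\|_{L^p(U_R)}\le\kappa,
\]
then there are an admissible set $\Omega$ and a locally Lipschitz function
$\theta:\Omega\to\R$ such that $\int_\Omega|A+\nabla\theta|\le C\sqrt{\kappa h}$.
\end{lem}

\begin{proof}
All constants below are independent of $\kappa$ and $h$, and $\kappa_0$ is
decreased finitely many times.

\emph{Step 1: the set $\Omega$.} Put $g:=|\nabla_{\!A}u|$ and consider on $U_R$ the
measure
\[
  \mathfrak m:=\big(h^{-1}g^2+h^{3p-3}|B|^p\big)\,dq,
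\]
where the second term is omitted if $p=\infty$. Its mass is at most $2\kappa$.
Call a point $q\in\{|\xi|\le7\}$ \emph{good} if
\begin{equation}\label{eq:good}
  \mathfrak m(U(q,s))\le\sqrt\kappa\,s\qquad\text{for all }s\in[h,4].
\end{equation}
By Vitali's lemma, the remaining points are covered by balls $U(q_i',5s_i)$ with
$s_i\ge h$ and $\sum s_i\le2\sqrt\kappa$. Since $\xi$ is $d$-Lipschitz on bounded
sets, they are also covered by finitely many closed Euclidean balls of total radius
at most $C\sqrt\kappa\le10^{-3}$. Two intersecting balls lie in a ball whose radius
is the sum of theirs, so we may assume the balls disjoint. Choose $r_0\in(6,7)$
such that $\{|\xi|=r_0\}$ misses all of them. This defines an admissible set
$\Omega$ consisting of good points.

Let $f:=1-|u|$. Then $|\nabla f|\le g$, and $\int_{U_R}f^2\le C\kappa$ by
\eqref{eq:half}. For $q\in\Omega$ and $s\in[h,4]$, \eqref{eq:means} and
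\eqref{eq:good} give $|f_{s/2}(q)-f_s(q)|\le C\kappa^{1/4}(h/s)^{1/2}$. Summing
over the radii $s=2^kh$, up to the one lying in $[1,2)$, we find
\begin{equation}\label{eq:modulus}
  f_h(q)\le C\kappa^{1/4},\qquad q\in\Omega .
\end{equation}

\emph{Step 2: local phases.} Let $(q_j)$ be a maximal $h/20$-separated subset of
$\Omega$, and set
\[
  V^j:=U(q_j,h/10),\qquad W^j:=U(q_j,h/2),\qquad U^j:=U(q_j,h).
\]
The balls $U(q_j,3h)$ have bounded overlap. Let $a_j=A+\nabla\phi_j$ be the gauge
on $U^j$ given by Lemma~\ref{lem:gauge}. For a universal constant $\eta\in(0,1)$,
chosen below, put
\[
  v_j:=e^{-i\phi_j}u,\qquad g_j:=g+|a_j|\,\chi_{\{|a_j|>\eta/h\}},\qquad
  e_j:=\int_{U^j}g_j .
\]
If $p=\infty$, then $|a_j|\le C\kappa/h\le\eta/h$, so $g_j=g$. If $p<\infty$, then
\[
  \int_{U^j}(g_j-g)\le(h/\eta)^{p-1}\int_{U^j}|a_j|^p
  \le C_\eta\,h^2\,\mathfrak m(U(q_j,3h)).
\]
In both cases, \eqref{eq:good} and the Cauchy--Schwarz inequality yield
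\begin{equation}\label{eq:ej}
  e_j\le C_\eta\,\kappa^{1/4}h^3,\qquad \sum_je_j\le C_\eta\sqrt{\kappa h}.
\end{equation}

We have $|\nabla v_j|\le g+|a_j|\le g_j+\eta/h$. By \eqref{eq:rep}, on $U^j$,
\[
  |v_j-\langle v_j\rangle|\le C_0\eta+I_j,\qquad\text{where}\quad
  I_j\ge0,\quad\int_{U^j}I_j\le Che_j,
\]
and $C_0\ge1$ is universal. We fix $\eta:=1/(10C_0)$. Adding a constant to
$\phi_j$, we may assume that $\langle v_j\rangle\in[0,1]$. Now average the
inequality $|u|\le\langle v_j\rangle+\frac1{10}+I_j$ over $U^j$. By
\eqref{eq:modulus} and \eqref{eq:ej}, we get $\langle v_j\rangle\ge\frac45$.
Consequently the set $S_j:=\{q\in U^j:|v_j-1|\ge\frac12\}$ is contained in
$\{I_j\ge\frac15\}$, and
\begin{equation}\label{eq:Sj}
  |S_j|\le Che_j\le C\kappa^{1/4}h^4 .
\end{equation}

Fix a real function $\Theta\in C_c^\infty(\mathbb C)$ equal to the principal
argument on $\{|v-1|\le\frac12\}$, and let $\theta_j:=\phi_j+\Theta(v_j)$. Outside
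$S_j$ we have $u=|u|e^{i\theta_j}$ with $|u|>\frac12$, so that
$|A+\nabla\theta_j|\le2g$. On $S_j$ we have
$|A+\nabla\theta_j|\le|a_j|+C|\nabla v_j|\le C(g_j+1/h)$. By \eqref{eq:Sj},
\begin{equation}\label{eq:thetaj}
  \int_{U^j}|A+\nabla\theta_j|\le Ce_j .
\end{equation}

\emph{Step 3: gluing.} Suppose that $V^j\cap V^k\ne\emptyset$. Then
$V^k\subset W^j\subset U^j\cap U^k$. By \eqref{eq:Sj}, the function
$\theta_j-\theta_k$ takes values in $2\pi\bZ$ on at least half of $W^j$. The
distance from its mean over $W^j$ to $2\pi\bZ$ is therefore at most twice its mean
oscillation. By \eqref{eq:thetaj} and the $L^1$ Poincar\'e inequality, there is
$n_{jk}\in\bZ$ with
\begin{equation}\label{eq:njk}
  \int_{W^j}|\theta_j-\theta_k-2\pi n_{jk}|\le Ch(e_j+e_k)\le C\kappa^{1/4}h^4 .
\end{equation}
If $V^j\cap V^k\cap V^l\neq\emptyset$, integration over $V^j$ gives
$|n_{jk}+n_{kl}-n_{jl}|\le C\kappa^{1/4}<1$. Thus $(n_{jk})$ is a cocycle, and it
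defines a principal $\bZ$-bundle over $\Omega$. This bundle is trivial, because
$\Omega$ is simply connected. Hence $n_{jk}=n_j-n_k$ on $V^j\cap V^k\cap\Omega$,
for some locally constant functions $n_j:V^j\cap\Omega\to\bZ$.

Let $(\chi_k)$ be a partition of unity on $\Omega$, subordinate to $(V^k)$, with
$|\nabla\chi_k|\le C/h$. Set $\theta:=\sum_k\chi_k(\theta_k-2\pi n_k)$. On
$V^j\cap\Omega$,
\[
  A+\nabla\theta=\sum_k\chi_k(A+\nabla\theta_k)
  -\sum_k(\theta_j-\theta_k-2\pi n_{jk})\nabla\chi_k .
\]
Now \eqref{eq:thetaj}, \eqref{eq:njk} and \eqref{eq:ej} give
$\int_\Omega|A+\nabla\theta|\le C\sum_je_j\le C\sqrt{\kappa h}$.
\end{proof}

The two lemmas combine into a local inequality, which needs no boundary condition.

\begin{proposition}\label{prop:local}
Let $1\le p\le\infty$. There are $\kappa\in(0,1)$ and $c>0$ such that the following
holds. If $0<h\le1$, $b_1\ge0$ on $U_R$, and
\[
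  h^{3-3/p}\|B\|_{L^p(U_R)}\le\kappa,\qquad\int_{U_1}b_1\ge\sqrt h,
\]
then $\int_{U_R}|\nabla_{\!A}u|^2\ge c\,h\int_{U_R}|u|^2$ for all
$u\in C^\infty(\bH)$.
\end{proposition}

\begin{proof}
Let $\lambda$ be a median of $|u|$ on $U_R$. By \eqref{eq:half},
$\int_{U_R}|u|^2\le C\lambda^2+C\int_{U_R}|\nabla_{\!A}u|^2$. It therefore suffices
to prove that $\int_{U_R}|\nabla_{\!A}u|^2\ge\kappa h\lambda^2$. Suppose not. Then
$\lambda>0$, and $\tilde u:=u/\max\{|u|,\lambda\}$ satisfies
$|\nabla_{\!A}\tilde u|\le|\nabla_{\!A}u|/\lambda$. Thus Lemma~\ref{lem:phase}
applies to $\tilde u$, and Lemma~\ref{lem:test} gives
$\sqrt h\le C\sqrt{\kappa h}$. This is impossible for small $\kappa$.
\end{proof}

\subsection{Global inequalities}
Let $u\in C_c^\infty(\bH)$, and write $f:=|u|$ and $g:=|\nabla_{\!A}u|$.

\begin{proof}[Proof of \eqref{eq:main} and \eqref{eq:power}]
Since $\frac67-\frac4{21}=\frac23$, both inequalities are invariant under
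rescaling. We may thus assume that $m\le M=\kappa$, where $\kappa$ is the constant
of Proposition~\ref{prop:local} for $p=\infty$. For $\ell\ge1$, rescale at
$(q,\ell)$ and apply the proposition with $h=1/\ell$. This shows that
\begin{equation}\label{eq:stop}
  \int_{U(q,\ell)}b_1\ge\sqrt\ell\quad\Longrightarrow\quad
  f_\ell(q)^2\le\frac C\ell\int_{U(q,R\ell)}g^2 .
\end{equation}
Let $\ell_k:=2^km^{-2/7}$, $E_0:=\{b_1\ge m\}$, and
\[
  E_{k+1}:=\big\{q\in E_k:\ m\,|E_0\cap U(q,\ell_k)|<\sqrt{\ell_k}\big\},
  \qquad T_k(q):=\Big(\frac1{\ell_k}\int_{U(q,R\ell_k)}g^2\Big)^{1/2}.
\]
For every $q'\in\bH$ we have
\[
  |E_k\cap U(q',R\ell_k)|\le Cm^{-1}\sqrt{\ell_k}.
\]
For $k=0$ this holds because $\ell_0^4=m^{-1}\sqrt{\ell_0}$. For $k\ge1$, cover the
set by a bounded number of balls of radius $\ell_{k-1}$ centered in $E_k$. By
Fubini's theorem,
\begin{equation}\label{eq:Tk}
  \int_{E_k}T_k^2\le Cm^{-1}\ell_k^{-1/2}Q_A(u)=C\,2^{-k/2}m^{-6/7}Q_A(u).
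\end{equation}

By \eqref{eq:means}, $|f_{\ell_{k-1}}-f_{\ell_k}|\le CT_k$. On
$E_k\setminus E_{k+1}$ we have $f_{\ell_k}\le CT_k$, by \eqref{eq:stop}. On
$\bigcap_kE_k$ we use instead that $f_\ell\to0$ as $\ell\to\infty$. Telescoping, we
obtain $f_{\ell_0}\le C\sum_{k\ge0}\chi_{E_k}T_k$ on $E_0$. Hence, by
\eqref{eq:means} and \eqref{eq:Tk},
\[
  \|u\|_{L^2(E_0)}\le\|f-f_{\ell_0}\|_{L^2}+C\sum_{k\ge0}\|T_k\|_{L^2(E_k)}
  \le C\big(m^{-2/7}+m^{-3/7}\big)Q_A(u)^{1/2}.
\]
As $m\le1$, this proves \eqref{eq:main}. To deduce \eqref{eq:power}, apply
\eqref{eq:main} to each term of
\[
  b_1^\gamma\le\sum_{k\ge0}(2^{-k}M)^\gamma\,\chi_{\{b_1\ge2^{-k-1}M\}}
\]
and sum the geometric series $\sum_k2^{-k(\gamma-6/7)}$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:gap}]
Let $K\ge1$, $\ell:=c_0K^{-1/(21-18/p)}$ and $h:=|U_1|^2\ell^6$. We take $c_0$ so
small that $R\ell\le1$ and $h\le1$. By Fubini's theorem and Chebyshev's inequality,
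there is $C_1$, independent of $\ell$ and $K$, such that
\[
  G:=\big\{q:\ \|B\|_{L^p(U(q,R\ell))}\le C_1K\ell^{4/p}\big\}
\]
occupies at least half of every unit ball. Let $q\in G$ and rescale at $(q,\ell)$.
The new field satisfies $\int_{U_1}b_1\ge\sqrt h$ and
\[
  h^{3-3/p}\|B\|_{L^p(U_R)}\le CK\ell^{21-18/p}\le\kappa,
\]
provided that $c_0$ is small. Proposition~\ref{prop:local} gives
$f_\ell(q)^2\le C\ell^{-8}\int_{U(q,R\ell)}g^2$. Integrating over $G$ and using
\eqref{eq:means}, we get $\int_Gf^2\le C\ell^{-4}Q_A(u)$. Finally, we sum
\eqref{eq:half} over a covering by unit balls with bounded overlap, and obtain
$\|u\|_{L^2}^2\le C\ell^{-4}Q_A(u)$.
\end{proof}

\begin{remark}
Let $m(q):=\inf_{U(q,1)}b_1$ and $M(q):=\sup_{U(q,1)}|B|$. If $m>0$ and
$m^{9/2}/M\to\infty$ at infinity, then $-\Delta_A$ has compact resolvent. Indeed,
apply Proposition~\ref{prop:local} at the scale $\ell=c_0m^{-2/7}M^{-1/21}$, with
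$p=\infty$ and $h=(|U_1|m\ell^3)^2$. For large $q$, a covering argument gives
$\int_{U(q,1)}g^2\ge c\,(m^{9/2}/M)^{4/21}\int_{U(q,1/2)}|u|^2$. The claim follows
from the local Rellich theorem.
\end{remark}

\section{Screening by horizontal flux tubes}

We now construct the examples. Arrays of thin tubes with nearly quantized flux were
used in the plane, for another purpose, by Christ and Fu \cite{CF}. We rely on the
following identity. Let $A=\mathcal A+a$, let $\chi$ be real, Lipschitz and
compactly supported, and suppose that $|v|=1$ and $(\nabla+i\mathcal A)v=0$ on the
support of $\chi$. Then
\begin{equation}\label{eq:trial}
  Q_A(\chi v)=\int_{\bH}\big(|\nabla\chi|^2+|a|^2\chi^2\big).
\end{equation}
Here and below, the norm of a $1$-form is that of its horizontal part. For $L\ge1$
we fix a real cut-off $\psi_L\in C_c^\infty(U_L)$ with $0\le\psi_L\le1$, $\psi_L=1$
on $U_{L/2}$ and $|\nabla\psi_L|\le C/L$.

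\subsection{Periodic fields}
In the coordinates $(x,y,w)$, where $w:=z+xy/2$, we have
\[
  X=\partial_x,\qquad Y=\partial_y+x\partial_w,\qquad\omega=dw-x\,dy .
\]
The group law becomes $(x+x',y+y',w+w'+xy')$. The integer points form a subgroup
$\Gamma$, and $\Gamma\backslash\bH$ is a closed manifold of volume $1$. Its first de
Rham cohomology is spanned by $dx$ and $dy$. Translations in $y$ are left
translations.

The function $N:=(x^4+w^2)^{1/4}$ measures the distance to the horizontal line
$\{x=w=0\}$. By homogeneity, $|\nabla N|\le C$, and $\{N\le s\}$ has area $Cs^3$ in
the $(x,w)$-plane. The angle $\vartheta^*:=\arg(xN+iw)$ is invariant under dilations
and satisfies $|\nabla\vartheta^*|\le C/N$.

\begin{lem}\label{lem:tube}
For every $h>0$ there is a smooth $1$-form $\tau_h$, invariant under translations
in $y$, such that $|\tau_h|\le C/N$ everywhere and $\tau_h=d\vartheta^*$ on
$\{N\ge h\}$. Its differential is a horizontal field satisfying
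\[
  |b_2|\le b_1\le Ch^{-3},\qquad
  \iint b_1\,dx\,dw=2\pi,\qquad\iint b_2\,dx\,dw=0 .
\]
\end{lem}

\begin{proof}
It suffices to treat $h=1$, and then to put $\tau_h:=\delta_{1/h}^*\tau_1$. Write
$x+iw=se^{i\vartheta}$. The quotient $(xN+iw)/(x+iw)$ has positive real part, so
$\vartheta^*-\vartheta$ is a smooth single-valued function for $s>0$. Let $k(s)$ be
smooth and non-decreasing, with $k=0$ near $0$ and $k=1$ for $s\ge1$. Set
\[
  \tau_1:=k\,d\vartheta+(1-k)\,dy+d\big(k\,(\vartheta^*-\vartheta)\big).
\]
This form equals $d\vartheta^*$ on $\{s\ge1\}\supset\{N\ge1\}$, and
\[
  d\tau_1=k'(s)\,ds\wedge(d\vartheta-dy)=\frac{k'(s)}{s}\,(dx+w\,dy)\wedge\omega .
\]
All the assertions can be read off from these formulas.
\end{proof}

\begin{proof}[End of the proofs of Theorems~\ref{thm:main} and~\ref{thm:gap}]
Given a $y$-invariant form supported in $\{N\le\frac14\}$, let $\Pi$ denote the sum
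of its left translates by $(j,0,l)$, $j,l\in\bZ$. The translates have disjoint
supports, and their sum is $\Gamma$-invariant. For $h\le\frac14$ put
$\mathcal T_h:=\Pi\,d\tau_h$.

By Lemma~\ref{lem:tube}, the closed form $dx\wedge\omega-\mathcal T_{1/4}/2\pi$
pairs to zero with $dx$ and $dy$ on $\Gamma\backslash\bH$. By Poincar\'e duality it
has a smooth $\Gamma$-invariant primitive $\alpha$. For $h\le\frac18$ let
$\alpha_h:=\alpha+\Pi(\tau_{1/4}-\tau_h)/2\pi$. Since
$\iint_{\{N\le1\}}N^{-2}\,dx\,dw<\infty$, we have
\[
  d\alpha_h=dx\wedge\omega-\frac{\mathcal T_h}{2\pi},\qquad
  \int_{\Gamma\backslash\bH}|\alpha_h|^2\le C,
\]
uniformly in $h$. Consider the field
\[
  B_h:=\mathcal T_h+\sqrt h\,d\alpha_h
  =\sqrt h\,dx\wedge\omega+\Big(1-\frac{\sqrt h}{2\pi}\Big)\mathcal T_h .
\]
It satisfies $b_1\ge\sqrt h$ and
$\|B_h\|_{L^p(\Gamma\backslash\bH)}\le Ch^{-3+3/p}$.

Only finitely many translates of the tube $\{N\le h\}$ meet $U_L$. Let $\mathcal A$
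be the sum of the corresponding translates of $\tau_h$, and let $v$ be the product
of the corresponding translates of $e^{-i\vartheta^*}$. On the contractible set
$U_L$ we may use the gauge $A=\mathcal A+\sqrt h\,\alpha_h$. Outside the tubes,
$(\nabla+i\mathcal A)v=0$.

Let $\chi$ be the $\Gamma$-invariant function that equals $\max\{0,N/h-1\}$ on
$\{N\le2h\}$ and equals $1$ outside the translates of this set. Then
$\int_{\Gamma\backslash\bH}|\nabla\chi|^2\le Ch$ and
$\int_{\Gamma\backslash\bH}\chi^2\ge c$. For large $L$, \eqref{eq:trial} gives
\[
  Q_A(\psi_L\chi v)\le CL^4(L^{-2}+h),\qquad\|\psi_L\chi v\|_{L^2}^2\ge cL^4 .
\]
Letting $L\to\infty$, we see that the bottom of the spectrum for $B_h$ is at
most $Ch$.

Now rescale at $(0,h^{-1/6})$. The resulting field satisfies
\begin{equation}\label{eq:example}
  b_1\ge1,\qquad[B]_p\le Ch^{-(21-18/p)/6},\qquad
  \inf\sigma(-\Delta_A)\le Ch^{2/3},
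\end{equation}
where the second bound uses periodicity. This is the upper bound in
Theorem~\ref{thm:gap}. Finally, \eqref{eq:power} implies that
$G_\infty(K)\ge c_\gamma K^{2/3-\gamma}$. Since $G_\infty(K)\le CK^{-4/21}$, it
forces $\gamma\ge6/7$.
\end{proof}

\subsection{Fields without a gap}

\begin{proof}[Proof of Theorem~\ref{thm:nogap}(i)]
Let $\tilde w:=z-xy/2$, and consider the map $P:=(x,\tilde w):\bH\to\R^2$. Its
fibers are the integral lines of $Y$, and $dx\wedge\omega=dx\wedge d\tilde w$.
Every planar field $b\,dx\wedge d\tilde w$ therefore pulls back to a horizontal
field with $b_1=b\circ P$ and $b_2=0$.

For small $\eps>0$, let $\phi\ge0$ be a standard mollifier on $\R^2$ of radius
$\eps^7$, and put
\[
  \Sigma:=\sum_{n\in\eps\bZ^2}\phi(\cdot-n),\qquad
  b:=2\pi\Sigma+(1-\eps^2\Sigma)\ge1 .
\]
The field $2\pi\Sigma$ has flux $2\pi$ through each of the discs that support it.
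Hence, if $\mathcal A$ is a potential for it, there is a unimodular function $v$
with $dv+i\mathcal Av=0$ outside these discs. The function $1-\eps^2\Sigma$ is
periodic with mean zero. By Fourier series, it has a periodic potential $a$ whose
mean square is
\[
  \sum_{0\ne\zeta\in(2\pi/\eps)\bZ^2}\frac{|\hat\phi(\zeta)|^2}{|\zeta|^2}
  \le C\eps^2\log\frac1\eps .
\]
We pull back $\mathcal A$, $v$ and $a$ by $P$.

Fix $L$, and let $\mathcal L:=P^{-1}(\eps\bZ^2)$. Within $U_L$, the preimages of the
discs lie at distance at most $C_L\eps^{7/2}<\eps^3$ from $\mathcal L$. They are
thus disjoint from the support of
\[
  \chi:=\min\big\{1,\max\{0,\eps^{-3}d(\cdot,\mathcal L)-1\}\big\}.
\]
At most $C_L\eps^{-2}$ lines of $\mathcal L$ meet $U_{L+1}$, and these lines are
horizontal. So $U_L\cap\{\chi<1\}$ is covered by $C_L\eps^{-5}$ balls of radius
$3\eps^3$, and has measure at most $C_L\eps^7$. Therefore
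\[
  \int_{U_L}|\nabla\chi|^2\le C_L\,\eps,\qquad
  \int_{U_L}|a|^2\le C_L\,\eps^2\log\frac1\eps .
\]
By \eqref{eq:trial}, the Rayleigh quotient of $\psi_L\chi v$ is at most $CL^{-2}$
once $\eps=\eps(L)$ is small enough.

Up to gauge, this quotient depends only on the restriction of $b$ to a disc
containing $P(U_L)$. Translations of the plane are induced by left translations of
$\bH$. We can thus move these discs, for $L=1,2,\dots$, far away from each other,
and choose one smooth function $b\ge1$ with the prescribed values on all of them.
The translated test functions have disjoint supports, and their Rayleigh quotients
tend to zero. Hence $0\in\sigma_{\mathrm{ess}}(-\Delta_A)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nogap}(ii)]
By \eqref{eq:example} and rescaling, for every $k\in\bZ$ there are a field with
$b_1\ge1+|k|$ and a function $u_k\in C_c^\infty(\bH)$ whose Rayleigh quotient is at
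most $(1+|k|)^{-1}$. We work in the coordinates $(x,y,w)$. After a gauge
transformation the potential is $a_k\,dy$, and then $b_1=\partial_x^2a_k$ by
\eqref{eq:b1}.

Let $\phi_k\ge0$ be a smooth convex function on $\R$ that vanishes on a large
interval, with $\phi_k,\phi_k''\to\infty$ at infinity. Adding
$\phi_k(x)+x^2\phi_k(w)$ to $a_k$ does not change it on $\operatorname{supp}u_k$,
and ensures that
\[
  \partial_x^2a_k\ge1+|k|+\phi_k''(x)+2\phi_k(w).
\]
After translations in $y$, each $u_k$ is supported in a slab $\{y\in J_k\}$, where
the compact intervals $J_k$ are arranged in increasing order with gaps at least $1$.
Let $(\eta_k)\subset C_c^\infty(\R)$ be a locally finite partition of unity with
$\eta_k=1$ on $J_k$, and set $A:=\sum_k\eta_k(y)a_k\,dy$. Then
$b_1=\sum_k\eta_k\,\partial_x^2a_k$ tends to $+\infty$ at infinity. The functions
$u_k$ show that $0\in\sigma_{\mathrm{ess}}(-\Delta_A)$.
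\end{proof}

\section{Spectral asymptotics in strong fields}\label{sec:weyl}

We first identify $\mathfrak n$ as a density of states.

\begin{lem}\label{lem:dos}
For a uniform field of strength $b\ge0$ on $\bH$, the kernel of $e^{s\Delta_A}$
equals $\int_0^\infty e^{-sE}\,d\mathfrak n(b,E)$ on the diagonal. The function
$\mathfrak n(b,\cdot)$ is continuous.
\end{lem}

\begin{proof}
For $b=0$ this is the classical value $1/(16s^2)$. For $b>0$ we may take
$A=\frac b2x^2dy$, as in \cite[Sec.~5]{CFKP}. The Fourier transform in $(y,w)$ turns
$-\Delta_A$ into
\[
  -\partial_x^2+\Big(\eta+\zeta x+\frac b2x^2\Big)^2
  =-\partial_x^2+\Big(\frac b2\Big(x+\frac\zeta b\Big)^2+b^{1/3}g\Big)^2,
  \qquad b^{1/3}g:=\eta-\frac{\zeta^2}{2b}.
\]
The eigenvalues are $b^{2/3}\mu_n(g)$, and the normalized eigenfunctions have the
form $\phi_{n,g}(x+\zeta/b)$. The diagonal value is thus
\[
  \frac1{4\pi^2}\sum_n\iint e^{-sb^{2/3}\mu_n(g)}\,
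  |\phi_{n,g}(x+\zeta/b)|^2\,b^{1/3}\,dg\,d\zeta
  =\frac{b^{4/3}}{4\pi^2}\sum_n\int e^{-sb^{2/3}\mu_n(g)}\,dg .
\]
Each $\mu_n$ is analytic and non-constant, so its level sets are null. This gives
the continuity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weyl}]
\emph{Step 1: blow-up.} Let $h:=t^{-1/3}$. By Darboux's theorem, for each
$q\in\mathcal M$ there is a contact chart $\Phi_q$, defined on a fixed ball of
$\bH$, that maps $0$ to $q$ and is isometric on the contact plane at $0$. We obtain
these charts from finitely many Darboux charts by composing with left translations
and graded automorphisms from a compact set. In particular, they are bounded in
$C^\infty$ together with their inverses.

Pull back by $\Phi_q\circ\delta_h$, and note that $D$ depends only on the contact
distribution. As $h\to0$, the metric divided by $h^2$ and the volume divided by
$h^4$ converge to those of $\bH$. The field $tB$ converges to a uniform field of
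strength $|B(q)|$. In the gauge \eqref{eq:radial}, the potential converges to a
potential $A_q$ of that field. All these limits hold in $C^\infty_{\mathrm{loc}}$,
uniformly in $q$.

\emph{Step 2: the lowest eigenvalue.} Fix $L$. By Step 1 and \eqref{eq:uniform},
\[
  h^2Q_{tA}(u)\ge\big(\Lambda|B(q)|^{2/3}-o(1)\big)\|u\|^2
  \qquad\text{if }\operatorname{supp}u\subset U(q,Lh),
\]
uniformly in $q$ and $u$. Choose real functions $\chi_j$ supported in such balls,
with $\sum\chi_j^2=1$ and $\sum|\nabla\chi_j|^2\le C(Lh)^{-2}$. The localization
formula $Q_{tA}(u)=\sum_j\big(Q_{tA}(\chi_ju)-\|u\nabla\chi_j\|^2\big)$ gives
\[
  \liminf_{t\to\infty} h^2\lambda_1(t)\ge\Lambda\min|B|^{2/3}-CL^{-2},
\]
and we let $L\to\infty$. For the opposite inequality, we transplant compactly
supported almost minimizers for $A_q$, where $q$ is a minimum point of $|B|$.

\emph{Step 3: the heat trace.} Let $H:=-h^2\Delta_{tA}$, fix $s>0$, and let $k$ be
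the kernel of $e^{-sH}$. By the diamagnetic inequality and the Gaussian upper bound
for the non-magnetic heat kernel \cite{JSC},
\begin{equation}\label{eq:gauss}
  |k(q',q'')|\le C_s\,h^{-4}\exp\big(-d(q',q'')^2/(C_sh^2)\big).
\end{equation}
Since $He^{-2sH}\le s^{-1}e^{-sH}$, we also have
$h^2Q_{tA}(k(\cdot,q''))\le s^{-1}k(q'',q'')\le C_sh^{-4}$. By Hermitian symmetry,
the corresponding bound holds in the second variable. In the coordinates and gauge
of Step 1, the kernels $h^4k$ are therefore locally bounded in the horizontal
Sobolev space of $\bH\times\bH$. By Rellich's theorem they are precompact in
$L^2_{\mathrm{loc}}$.

The rescaled operators converge to $-\Delta_{A_q}$ on its core $C_c^\infty(\bH)$.
Convergence of generators on a core implies strong convergence of contraction
semigroups, also when the underlying spaces vary \cite[Thm.~1.6.1]{EK}. Hence the
only limit point of $h^4k$ is the kernel of $e^{s\Delta_{A_q}}$.

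Put $\varrho_h(q'):=h^4\int|k(q',q'')|^2\,d\vol(q'')$. By \eqref{eq:gauss} this
function is uniformly bounded, and the region $d(q',q'')>Lh$ contributes uniformly
little for large $L$. The mean of $\varrho_h$ over $U(q,h)$ thus tends to the
diagonal value of $e^{2s\Delta_{A_q}}$. Moreover,
$\vol(U(q,h))=(1+o(1))|U_1|h^4$ uniformly in $q$. Fubini's theorem, dominated
convergence and Lemma~\ref{lem:dos} now give
\[
  h^4\operatorname{Tr}e^{-2sH}=\int_{\mathcal M}\varrho_h\,d\vol\longrightarrow
  \int_{\mathcal M}\int_0^\infty e^{-2sE}\,d\mathfrak n(|B(q)|,E)\,d\vol(q).
\]
This holds for every $s>0$, and the limiting measure in $E$ has no atoms. The
continuity theorem for Laplace transforms concludes the proof.
\end{proof}

\section{Hardy inequalities for Aharonov--Bohm potentials}

The link with Folland--Stein operators was found in \cite[Sec.~7.1]{CFKP}. We use
it after a substitution that raises the dimension to a non-integer value, so that
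every Fourier mode falls in the range where these operators are positive. For $n=1$
the next lemma is the rotation invariant case of \cite[Thm.~2.3]{CFKP}.

\begin{lem}\label{lem:FS}
Let $n\ge1$ be real, $|\nu|<n$, and $d\mu:=r^{2n-1}dr\,dz$. For all
$f\in C_c^\infty((0,\infty)\times\R)$,
\[
  \mathfrak q(f):=\int\Big(|f_r|^2+\frac{r^2}4|f_z|^2
  +\nu\operatorname{Im}(\bar ff_z)\Big)d\mu
  \ge(n^2-\nu^2)\int\frac{r^2}{\rho^4}|f|^2\,d\mu,
\]
and the constant is optimal.
\end{lem}

\begin{proof}
Let $L_\pm:=\partial_r\pm\frac{ir}2\partial_z$ and $c_\pm:=(n\pm\nu)/2n$.
Integration by parts gives
$\int r\operatorname{Im}(\bar f_rf_z)\,d\mu=-n\int\operatorname{Im}(\bar ff_z)\,d\mu$.
Hence, with norms taken in $L^2(d\mu)$,
\[
  \mathfrak q(f)=c_+\|L_+f\|^2+c_-\|L_-f\|^2 .
\]
Let $\zeta:=r^2+4iz$, so that $|\zeta|=\rho^2$. Then
\[
  \frac r\zeta L_++\frac r{\bar\zeta}L_-=2W,\qquad
  W:=\frac{r^2}{\rho^4}(r\partial_r+2z\partial_z),\qquad
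  \operatorname{div}_\mu W=2n\frac{r^2}{\rho^4}.
\]
Writing $I:=\int r^2\rho^{-4}|f|^2d\mu$, we deduce that
\[
  2nI=-\int W(|f|^2)\,d\mu\le\sqrt I\,\big(\|L_+f\|+\|L_-f\|\big)
  \le\sqrt{I\,(c_+^{-1}+c_-^{-1})\,\mathfrak q(f)} .
\]
Since $c_+^{-1}+c_-^{-1}=4n^2/(n^2-\nu^2)$, this is the stated inequality.

For the optimality, take $f_0:=\zeta^{-(n+\nu)/4}\,\bar\zeta^{-(n-\nu)/4}$. Then
$|f_0|=\rho^{-n}$ and $|L_\pm f_0|=(n\mp\nu)\,r\rho^{-2}|f_0|$, so that
\[
  c_+|L_+f_0|^2+c_-|L_-f_0|^2=(n^2-\nu^2)\frac{r^2}{\rho^4}|f_0|^2 .
\]
Cut $f_0$ off on $\{1\le\rho\le2\}$ and on $\{T\le\rho\le2T\}$. By homogeneity this
produces errors of size $O(1)$, whereas $I$ grows like $\log T$. A further
logarithmic cut-off near $r=0$ has arbitrarily small cost, because $n\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:AB}]
Both sides decompose over the Fourier modes $u=v(r,z)e^{ik\varphi}$, $k\in\bZ$. With
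$\nu:=k+\alpha$, we have
\[
  \frac{Q_{A_\alpha}(u)}{2\pi}
  =\int\Big(|v_r|^2+\Big|\frac r2v_z+\frac{i\nu}rv\Big|^2\Big)\,r\,dr\,dz .
\]
Since $|\nu|\ge\beta$, the number $n:=1+\sqrt{\nu^2-\beta^2+a^2}$ is at least $1+a$.
Also $\nu^2\le(n-1)^2+\frac14<n^2$. Substituting $v=r^{n-1}f$ and integrating by
parts in $r$, we get
\[
  \frac{Q_{A_\alpha}(u)}{2\pi}
  =(\beta^2-a^2)\int\frac{|v|^2}{r^2}\,r\,dr\,dz+\mathfrak q(f).
\]
It remains to apply Lemma~\ref{lem:FS} and to observe that
\[
  n^2-\nu^2=2n-1+a^2-\beta^2\ge(1+a)^2-\beta^2 .
\]
Equality holds for a mode with $|\nu|=\beta$, which proves the optimality.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHS} J.~Avron, I.~Herbst, and B.~Simon. Schr\"odinger operators with
magnetic fields.~I. General interactions. \emph{Duke Math. J.}, 45:847--883, 1978.

\bibitem{BFP} A.~Baldi, B.~Franchi, and P.~Pansu. Poincar\'e and Sobolev
inequalities for differential forms in Heisenberg groups and contact manifolds.
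\emph{J. Inst. Math. Jussieu}, 21:869--920, 2022.

\bibitem{BBF} D.~Barilari, T.~Bossio, and V.~Franceschi. Magnetic flows on 3D
contact sub-Riemannian manifolds via the Rumin complex. arXiv:2504.09274.

\bibitem{BP} R.~Bonalli and D.~Prandi. Spectral properties of magnetic fields on
sub-Riemannian contact manifolds. arXiv:2512.23281.

\bibitem{CFKP} B.~Cassano, V.~Franceschi, D.~Krej\v{c}i\v{r}\'{\i}k, and D.~Prandi.
Horizontal magnetic fields and improved Hardy inequalities in the Heisenberg group.
arXiv:2110.13775.

\bibitem{CF} M.~Christ and S.~Fu. Compactness in the $\bar\partial$-Neumann problem,
magnetic Schr\"odinger operators, and the Aharonov--Bohm effect.
\emph{Adv. Math.}, 197:1--40, 2005.

\bibitem{CdV} Y.~Colin de Verdi\`ere. L'asymptotique de Weyl pour les bouteilles
magn\'etiques. \emph{Comm. Math. Phys.}, 105:327--335, 1986.

\bibitem{Dem} J.-P.~Demailly. Champs magn\'etiques et in\'egalit\'es de Morse pour
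la $d''$-cohomologie. \emph{Ann. Inst. Fourier}, 35(4):189--229, 1985.

\bibitem{Duf} A.~Dufresnoy. Un exemple de champ magn\'etique dans $\R^\nu$.
\emph{Duke Math. J.}, 50:729--734, 1983.

\bibitem{EK} S.~N. Ethier and T.~G. Kurtz. \emph{Markov Processes: Characterization
and Convergence}. Wiley, 1986.

\bibitem{FKLV} L.~Fanelli, D.~Krej\v{c}i\v{r}\'{\i}k, A.~Laptev, and L.~Vega. On the
improvement of the Hardy inequality due to singular magnetic fields.
\emph{Comm. Partial Differential Equations}, 45:1202--1212, 2020.

\bibitem{GL} N.~Garofalo and E.~Lanconelli. Frequency functions on the Heisenberg
group, the uncertainty principle and unique continuation.
\emph{Ann. Inst. Fourier}, 40(2):313--356, 1990.

\bibitem{Getzler} E.~Getzler. An analogue of Demailly's inequality for strictly
pseudoconvex CR manifolds. \emph{J. Differential Geom.}, 29:231--244, 1989.

\bibitem{HM} B.~Helffer and A.~Mohamed. Semiclassical analysis for the ground state
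energy of a Schr\"odinger operator with magnetic wells.
\emph{J. Funct. Anal.}, 138:40--81, 1996.

\bibitem{IL} T.~Iwaniec and A.~Lutoborski. Integral estimates for null Lagrangians.
\emph{Arch. Rational Mech. Anal.}, 125:25--79, 1993.

\bibitem{Iwa} A.~Iwatsuka. Magnetic Schr\"odinger operators with compact resolvent.
\emph{J. Math. Kyoto Univ.}, 26:357--374, 1986.

\bibitem{JSC} D.~Jerison and A.~S\'anchez-Calle. Estimates for the heat kernel for a
sum of squares of vector fields. \emph{Indiana Univ. Math. J.}, 35:835--854, 1986.

\bibitem{Jer} R.~L. Jerrard. Lower bounds for generalized Ginzburg--Landau
functionals. \emph{SIAM J. Math. Anal.}, 30:721--746, 1999.

\bibitem{KPPS} M.~Kluitenberg, R.~Petrides, D.~Prandi, and M.~Seri. Spectral aspects
of magnetic fields via sub-Riemannian geometry. arXiv:2612.26718.

\bibitem{KMS} V.~Kondratiev, V.~Maz'ya, and M.~Shubin. Gauge optimization and
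spectral properties of magnetic Schr\"odinger operators.
\emph{Comm. Partial Differential Equations}, 34:1127--1146, 2009.

\bibitem{LW} A.~Laptev and T.~Weidl. Hardy inequalities for magnetic Dirichlet
forms. \emph{Oper. Theory Adv. Appl.}, 108:299--305, 1999.

\bibitem{LuW} G.~Lu and R.~L. Wheeden. An optimal representation formula for
Carnot--Carath\'eodory vector fields. \emph{Bull. London Math. Soc.},
30:578--584, 1998.

\bibitem{Mont} R.~Montgomery. Hearing the zero locus of a magnetic field.
\emph{Comm. Math. Phys.}, 168:651--675, 1995.

\bibitem{Rumin} M.~Rumin. Formes diff\'erentielles sur les vari\'et\'es de contact.
\emph{J. Differential Geom.}, 39:281--330, 1994.

\bibitem{San} E.~Sandier. Lower bounds for the energy of unit vector fields and
applications. \emph{J. Funct. Anal.}, 152:379--403, 1998.

\end{thebibliography}
\end{document}
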